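\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}{Result}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\PA}{\hat{\mathcal{A}}}
\newcommand{\Prog}{\mathcal{P}}
\newcommand{\psd}{{\mathcal{S}_+}}
\newcommand{\schur}{\bullet}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Mid}{\mathrm{mid}}
\newcommand{\Out}{\mathrm{out}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\rel}{rel}

\title{Graph isomorphism: Exact semidefinite relaxations,\\ Hadamard matrices, and identity testing}
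\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Man\v{c}inska, Roberson and Varvitsiotis showed that the basic semidefinite relaxation of graph isomorphism, which is the first level of the Lasserre hierarchy, is feasible exactly when two matrix algebras attached to the graphs are suitably isomorphic. Exact feasibility can be decided in randomized polynomial time, and it has been an open question whether the randomness can be removed. We prove that the problem is complete for polynomial identity testing. The same therefore holds for homomorphism indistinguishability over outerplanar graphs. It follows that derandomizing the known algorithms for the Lasserre hierarchy, for the NPA hierarchy, or for minor-closed classes of bounded treewidth is equivalent to derandomizing identity testing. We also construct $n$-vertex graphs for which the relaxation is infeasible, but feasible up to an error of $2^{-2^{\Omega(n)}}$. The proofs make an isomorphism of algebras evaluate an exponentially long product of Hadamard matrices.
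\end{abstract}

\section{Introduction}

An isomorphism from a graph $G$ to a graph $H$ is a bijection of their vertex sets under which edges correspond to edges and non-edges to non-edges. No polynomial-time algorithm is known for deciding whether one exists, and a standard response is to write the question as an integer program and pass to a convex relaxation. A linear relaxation can be solved exactly in polynomial time, whereas the general methods for semidefinite programs give only approximate answers. In this paper we determine the complexity of solving the basic semidefinite relaxation exactly.

All our graphs are finite, simple and uncolored. For vertices $x,y$ of a graph, let $\rel(x,y)$ record which of the following holds: $x=y$, $x$ is adjacent to $y$, or neither. Following Man\v{c}inska, Roberson and Varvitsiotis~\cite{MRV}, we call a real matrix $M$ indexed by $V_G\times V_H$ an \emph{$\psd$-isomorphism matrix} if
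\begin{align}
\sum_{h,h'\in V_H}M_{gh,g'h'}&=1\quad\text{for all } g,g'\in V_G,\label{gsums}\\
\sum_{g,g'\in V_G}M_{gh,g'h'}&=1\quad\text{for all } h,h'\in V_H,\label{hsums}\\
M_{gh,g'h'}&=0\quad\text{whenever }\rel(g,g')\neq\rel(h,h'),\label{zeros}\\
M&\succeq 0.\label{psd}
\end{align}
When such a matrix exists we write $G\cong_\psd H$. This is the same as feasibility of the first level of the Lasserre hierarchy for graph isomorphism~\cite{MRV}. Roberson and Seppelt~\cite{RS} proved that it is also the same as \emph{homomorphism indistinguishability} over outerplanar graphs, which means that every outerplanar graph has equally many homomorphisms to $G$ and to $H$.

The key idea of~\cite{MRV}, which builds on work of Ortiz and Paulsen~\cite{OP}, is to read $M$ as the Choi matrix of a completely positive map. The map restricts to an isomorphism between two matrix algebras, and conversely such an isomorphism, composed with an orthogonal projection, yields a matrix $M$. If $M$ is also required to be entrywise nonnegative, then the algebras are the coherent algebras of the graphs. These have bases of 01-matrices, and the Weisfeiler--Leman algorithm compares them in polynomial time. Without nonnegativity one obtains the smaller \emph{partially coherent algebras}. They need not have 01-bases, and the obvious procedure for generating them may produce numbers with exponentially many digits.

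Roberson and Seppelt~\cite{RS} extended the polynomial-time algorithm to every level of the Lasserre hierarchy with nonnegativity constraints, and left the case without these constraints open. Seppelt~\cite{Seppelt} gave a \emph{randomized} polynomial-time algorithm for each level and asked about derandomization. His algorithm decides homomorphism indistinguishability over any class of bounded treewidth that is definable in counting monadic second-order logic, and in particular over any minor-closed class of bounded treewidth. Kar, Roberson, Seppelt and Zeman~\cite{KRSZ} obtained a randomized algorithm in the same way for each level of the NPA hierarchy for quantum isomorphism.

\paragraph{Summary of results and related work.}
\emph{Polynomial identity testing} (PIT) is the problem of deciding whether an arithmetic circuit over $\mathbb{Z}$ computes the zero polynomial. It lies in $\mathsf{coRP}$, and whether it lies in $\mathsf{P}$ is a central question of complexity theory. Throughout, hardness and completeness refer to polynomial-time many-one reductions.

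The work closest to ours is that of \v{C}ern\'y and Seppelt~\cite{CS}. They reduced all of the above problems to PIT, and they constructed a definable class of bounded treewidth for which homomorphism indistinguishability is PIT-complete. Their class is designed for the reduction, and its hardness does not decide the question for the semidefinite hierarchies or for minor-closed classes. Our main result is that the first level of the Lasserre hierarchy is already as hard as it can be.

\begin{result}\label{res:main}
Deciding whether $G\cong_\psd H$ is PIT-complete. Equivalently, homomorphism indistinguishability over outerplanar graphs is PIT-complete.
\end{result}

To our knowledge this is the first minor-closed class for which homomorphism indistinguishability is shown to be PIT-complete. The outerplanar graphs lie between the forests and the graphs of treewidth at most two, and for both of those classes the problem is in $\mathsf{P}$ by the Weisfeiler--Leman algorithm. Together with the upper bound of~\cite{CS}, Result~\ref{res:main} shows that the derandomization questions above are all the same question.

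\begin{result}\label{res:equiv}
Each of the following statements is equivalent to $\mathrm{PIT}\in\mathsf{P}$: exact feasibility of every fixed level of the Lasserre hierarchy for graph isomorphism is in $\mathsf{P}$; exact feasibility of every fixed level of the NPA hierarchy for quantum isomorphism is in $\mathsf{P}$; homomorphism indistinguishability over every minor-closed class of bounded treewidth is in $\mathsf{P}$.
\end{result}

By a theorem of Kabanets and Impagliazzo~\cite{KI}, any of these statements would imply that $\mathsf{NEXP}\not\subseteq\mathsf{P}/\mathrm{poly}$ or that the permanent has no arithmetic circuits of polynomial size. The hardness in Result~\ref{res:equiv} comes from the first level. We do not determine whether an individual level $t\geq2$ is PIT-hard.

Tarasov and Vyalyi~\cite{TV} showed that general semidefinite programs can simulate arithmetic circuits. In our setting the constraints cannot be chosen freely, and the natural objects to compute with are orthogonal matrices. A \emph{Hadamard program} is a straight-line program that starts from normalized Hadamard matrices and multiplies earlier results. Let $F$ denote the normalized Sylvester--Hadamard matrix of the relevant order.

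\begin{result}\label{res:had}
It is PIT-hard to decide whether a given Hadamard program evaluates to $F$.
\end{result}

The analogous statement for $\mathrm{SL}_3(\mathbb{Z})$ is due to Lohrey~\cite[Theorem 4.16]{Lohrey}, using the simulation of Ben-Or and Cleve~\cite{BC}. That simulation stores numbers in unipotent matrices, and an orthogonal group has no unipotent element except the identity. In Section~\ref{sec:programs} we store them in the coordinates of a unit vector instead. We multiply them using pairs of reflections, a device familiar from amplitude amplification~\cite{BHMT}. The order of our matrices grows polynomially with the circuit.

Our main technique, developed in Sections~\ref{sec:graphs} and~\ref{sec:char}, is to use the correspondence of~\cite{MRV} as a model of computation. We turn a Hadamard program into two graphs. Matrix multiplication in their partially coherent algebras performs the products of the program, and Schur multiplication by the adjacency matrix copies a result so that it can be used again. Any isomorphism of the algebras must therefore evaluate the program. In the other direction we write down a Choi matrix that can fail only the constraints which test the final value. The size of this failure is explicit, and so we obtain an unconditional lower bound as well.

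\begin{result}\label{res:gap}
For every $k\geq1$ there are graphs $G\not\cong_\psd H$ on $O(k)$ vertices and a matrix that satisfies \eqref{gsums}, \eqref{hsums} and \eqref{psd} exactly and \eqref{zeros} up to an error of $2^{-2^k}$. Every degree-two sum-of-squares proof that these graphs are non-isomorphic has a coefficient of magnitude $2^{2^{\Omega(k)}}$.
\end{result}

Polynomial systems whose sum-of-squares proofs need doubly exponential coefficients were constructed by O'Donnell~\cite{OD}, Raghavendra and Weitz~\cite{RW}, and Hakoniemi~\cite{Hak}. Result~\ref{res:gap} shows that this happens for the standard graph isomorphism equations.

\section{Isomorphism matrices and partially coherent algebras}\label{sec:prelim}

In this section we collect what we need from~\cite{MRV}. We write $A_G$ for the adjacency matrix of $G$, $J$ for the all-ones matrix, $\schur$ for the entrywise (Schur) product, $\|\cdot\|$ for the operator norm, and $\la X,Y\ra=\tr(X^\dagger Y)$.

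The \emph{Choi matrix} of a linear map $\Phi:\C^{V_G\times V_G}\to\C^{V_H\times V_H}$ is the matrix $M$ determined by
\[\Phi(X)_{hh'}=\sum_{g,g'}M_{gh,g'h'}X_{gg'}.\]
It is positive semidefinite if and only if $\Phi$ is completely positive~\cite{Choi}. Equations \eqref{gsums} and \eqref{hsums} say that $\Phi^\dagger(J)=J$ and $\Phi(J)=J$, where $\Phi^\dagger$ is the adjoint map.

\begin{definition}
The \emph{partially coherent algebra} $\PA_G$ is the smallest self-adjoint matrix algebra that contains $I$ and $J$ and is closed under $X\mapsto I\schur X$ and $X\mapsto A_G\schur X$. A \emph{partial equivalence} is an isomorphism of algebras $\phi:\PA_G\to\PA_H$ with $\phi(I)=I$, $\phi(J)=J$ and $\phi(A_G)=A_H$, such that for all $X\in\PA_G$,
\[\phi(X^\dagger)=\phi(X)^\dagger,\qquad \phi(I\schur X)=I\schur\phi(X),\qquad \phi(A_G\schur X)=A_H\schur\phi(X).\]
\end{definition}

\begin{theorem}[\cite{MRV}]\label{thm:MRV}
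We have $G\cong_\psd H$ if and only if there is a partial equivalence $\PA_G\to\PA_H$.
\end{theorem}

It will be convenient to use the $\pm1$-matrix $S_G=2A_G-J$. A partial equivalence satisfies $\phi(S_G\schur X)=S_H\schur\phi(X)$ for all $X\in\PA_G$. The next observation is also from~\cite{MRV}.

\begin{lemma}\label{lem:border}
Let $M$ be the Gram matrix of real vectors $\xi_{gh}$, and suppose that \eqref{gsums} and \eqref{hsums} hold. Then there is a unit vector $\xi$ such that $\sum_h\xi_{gh}=\xi$ for all $g$ and $\sum_g\xi_{gh}=\xi$ for all $h$. If also $M_{gh,gh'}=0$ for $h\neq h'$, then $\la\xi,\xi_{gh}\ra=M_{gh,gh}$.
\end{lemma}
\begin{proof}
By \eqref{gsums}, the sums $\sum_h\xi_{gh}$ are unit vectors with pairwise inner products $1$, so they all equal one vector $\xi$. Likewise the sums $\sum_g\xi_{gh}$ all equal a unit vector $\xi'$. Adding up all the $\xi_{gh}$ gives $|V_G|\xi=|V_H|\xi'$, and hence $\xi=\xi'$. Finally, $\la\xi,\xi_{gh}\ra=\sum_{h'}M_{gh',gh}$.
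\end{proof}

\section{From arithmetic circuits to Hadamard programs}\label{sec:programs}

In this section we prove Result~\ref{res:had}. An \emph{integer circuit} of size $s\geq1$ defines integers $a_0,\ldots,a_s$ by $a_0=1$ and, for $i\geq 1$, by a rule of the form $a_i=a_j+a_k$, $a_i=a_j-a_k$ or $a_i=a_ja_k$ with $j,k<i$. Allender, B\"urgisser, Kjeldgaard-Pedersen and Miltersen~\cite{ABKM} showed that deciding whether $a_s=0$ is PIT-complete, and this is the problem we reduce from.

\subsection{Programs over orthogonal matrices}

Let $N\geq4$ be a power of $4$. We call an $N\times N$ matrix \emph{flat} if it is orthogonal and all its entries are $\pm N^{-1/2}$. The Sylvester matrix $F$ has entries $N^{-1/2}(-1)^{x\cdot y}$, where $x$ and $y$ run through the binary strings of length $\log_2N$ in lexicographic order. It is flat and symmetric, so $F^2=I$.

\begin{definition}
A \emph{Hadamard program} of order $N$ is a sequence of lines defining matrices $U_1,\ldots,U_m$. Each line is either an \emph{input line}, which gives a flat matrix $U_i$ explicitly, or a \emph{product line} $U_i=U_jU_k$ with $j,k<i$. The \emph{value} of the program is $U_m$. The program is \emph{odd} if its last line is a product line and expands to a product of an odd number of inputs.
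\end{definition}

It is easier to compute with a different set of matrices. For a unit vector $v\in\R^N$ let $R_v=I-2vv^T$, and let $B=R_v$ for $v=(e_1+e_2+e_3+e_4)/2$. Thus $B$ subtracts from each of the first four coordinates half of their sum. The \emph{elementary} matrices are $B$ and the signed permutation matrices. In an \emph{elementary program}, each line is either an elementary matrix or a product of two factors, each of which is an earlier line or the transpose of one. The value is again the last line.

\begin{lemma}\label{lem:convert}
An elementary program with value $T$ can be converted in polynomial time into an odd Hadamard program of the same order with value $TF$. The number of lines, and the largest number of times that a line is used, grow by at most a constant factor.
\end{lemma}
\begin{proof}
We first remove transposes by keeping, for each line $W$, one line for $W$ and one for $W^T$. This is possible because transposes of elementary matrices are elementary and $(W_1W_2)^T=W_2^TW_1^T$.

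Next, $FW$ is flat for every elementary $W$. This is clear for signed permutations. For $W=B$, note that the first four entries of a row of $F$ either are all equal or sum to zero. Multiplication by $B$ negates them in the first case and leaves them unchanged in the second. We may therefore replace each elementary line $W$ by two input lines $F$ and $FW$ and their product. The line for $T$ now expands to an even number of inputs, and we multiply it on the right by one more input line $F$.
\end{proof}

\subsection{Arithmetic with reflections}

A line $W$ of an elementary program \emph{prepares} the unit vector $We_1$. We say that a unit vector $v$ \emph{displays} the list $(b_1,\ldots,b_r)$ at \emph{scale} $\lambda>0$ and \emph{width} $w$ if we are given a set $\Sigma$ of at most $w$ coordinates that contains the support of $v$, and distinct coordinates $i_1,\ldots,i_r\in\Sigma$ with $v_{i_j}=\lambda b_j$ for all $j$. Such a vector also displays every sublist, in any order.

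\begin{lemma}\label{lem:steps}
Suppose that an elementary program of order $N\geq w+3r+3$ prepares a vector $v$ that displays $(b_1,\ldots,b_r)$ at scale $\lambda$ and width $w$. By appending $O(r)$ lines we can prepare a vector that displays, at width $w+3r+3$, any one of the following:
\begin{itemize}
\item[(i)] four copies of each of $b_1,\ldots,b_r$, at scale $\lambda/2$;
\item[(ii)] the list $(b_1,\ldots,b_{r-2},\,b_{r-1}\pm b_r)$ with either sign, at scale $\lambda/2$;
\item[(iii)] the list $(b_1,\ldots,b_{r-3},\,b_{r-1}b_r)$ at scale $\lambda^2$, provided that $b_{r-2}=1$.
\end{itemize}
The new lines and the new coordinates can be computed in polynomial time from $\Sigma$ and $i_1,\ldots,i_r$, without knowledge of $\lambda$ or of the $b_j$.
\end{lemma}
\begin{proof}
Conjugating by a permutation matrix, we can apply $B$ to any four coordinates. It acts by
\[(b,0,0,0)\mapsto\tfrac12(b,-b,-b,-b),\qquad (b,c,0,0)\mapsto\tfrac12(b-c,\,c-b,\,-b-c,\,-b-c).\]
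For (i), apply the first rule to each $i_j$ together with three new coordinates outside $\Sigma$. For (ii), do this for $j\leq r-2$, and apply the second rule to $i_{r-1}$, $i_r$ and two new coordinates. In both cases a diagonal sign matrix then corrects the signs.

For (iii), we arrange all $N$ coordinates in ordered pairs $(i,i')$. Each $i_j$ is paired with a coordinate $i_j'$ outside $\Sigma$. The other coordinates of $\Sigma$ are paired among themselves, with one new coordinate added if their number is odd. Let $\Sigma'$ be the set of coordinates paired so far, so that $|\Sigma'|\leq w+r+1$, and pair the remaining ones arbitrarily. Define a signed permutation matrix $Q$ by $Qe_i=e_{i'}$ and $Qe_{i'}=-e_i$ for every pair. Since $Q^T=-Q$, the unit vectors $v$ and $Qv$ are orthogonal. Both are supported on $\Sigma'$, and for every $j$,
\begin{equation}\label{eq:coords}
v_{i_j}=(Qv)_{i_j'}=\lambda b_j,\qquad v_{i_j'}=(Qv)_{i_j}=0.
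\end{equation}
Choose distinct coordinates $y,z\notin\Sigma'$ and put
\[f=\tfrac12\big(e_{i_{r-2}}+e_{i_{r-1}'}+e_y+e_z\big).\]
By \eqref{eq:coords} we have $\la v,f\ra=\lambda/2$ and $\la Qv,f\ra=\lambda b_{r-1}/2$. Consequently,
\[v':=-R_vR_{Qv}f=\lambda v+\lambda b_{r-1}Qv-f.\]
For $j\leq r-3$ the coordinate $i_j$ of $v'$ equals $\lambda^2b_j$, and the coordinate $i_r'$ equals $\lambda^2b_{r-1}b_r$. The support of $v'$ lies in $\Sigma'\cup\{y,z\}$. So $v'$ displays the required list.

It remains to prepare $v'$. If $v=We_1$, then $R_v=WR_{e_1}W^T$ and $R_{Qv}=QR_vQ^T$, and $R_{e_1}$ is elementary. Moreover $-f=PBe_1$ for a signed permutation matrix $P$. Hence $R_vR_{Qv}PB$ prepares $v'$, and it takes a bounded number of new lines.
\end{proof}

\begin{remark}
It is essential in (iii) that the coordinates of $\Sigma$ which display nothing are paired with each other. This is why the width grows additively. Pairing them with new coordinates would double it at every multiplication.
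\end{remark}

\begin{theorem}\label{thm:circuit}
From an integer circuit of size $s$ one can compute in polynomial time an elementary program of order $O(s^2)$ whose value $T$ is the identity if and only if $a_s=0$. Consequently, it is PIT-hard to decide whether an odd Hadamard program has value $F$.
\end{theorem}
\begin{proof}
Let $N$ be the least power of $4$ with $N\geq22s^2$. The line $I$ prepares $e_1$, which displays $(a_0)$ at scale $1$ and width $1$. Suppose that we have prepared a vector displaying $(a_0,\ldots,a_{i-1})$, and that $a_i$ is defined from $a_j$ and $a_k$. After an application of Lemma~\ref{lem:steps}(i) we have a vector that displays both of the lists
\[(a_0,\ldots,a_{i-1},a_j,a_k)\quad\text{and}\quad(a_0,\ldots,a_{i-1},a_0,a_j,a_k),\]
since neither uses an entry more than four times. Applying (ii) to the first or (iii) to the second gives a vector displaying $(a_0,\ldots,a_i)$. The two steps add at most $6s+15$ to the width, so the width never exceeds $1+s(6s+15)\leq N$.

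We end with a vector $v$ that displays $(a_0,\ldots,a_s)$ at some scale $\lambda>0$. Let $o$ be the coordinate of $a_s$, and let $\theta$ be the angle between $v$ and $e_o$, so that $\cos\theta=\lambda a_s$. The coordinate of $v$ that displays $a_0$ is nonzero, and hence $0<\theta<\pi$. Append lines for
\[T=(R_vR_{e_o})^2.\]
This matrix rotates the plane spanned by $v$ and $e_o$ through the angle $4\theta$ and fixes its orthogonal complement. Thus $T=I$ if and only if $\theta=\pi/2$, that is, if and only if $a_s=0$. For later use we record that
\begin{equation}\label{eq:small}
\|T-I\|=2|\sin2\theta|\leq4\lambda|a_s|.
\end{equation}
The second statement follows from Lemma~\ref{lem:convert}.
\end{proof}

\section{From Hadamard programs to graphs}\label{sec:graphs}

We now associate a pair of graphs with each odd Hadamard program of order $N$.

\subsection{Blocks, links and couplings}

A \emph{block} $p$ is an independent set of $4N$ vertices $(p,x,\sigma)$, where $x\in[N]$ and $\sigma=(\sigma_1,\sigma_2)\in\{\pm1\}^2$. It has two \emph{ports}, written $(p,1)$ and $(p,2)$. Let $V$ be the vertex set of the whole graph, and let $I_p$ be the diagonal 01-matrix of the subset $p\subseteq V$. We define vectors $u_p,\tau_p\in\R^V$ and, for each port $\alpha=(p,r)$, a matrix $Y_\alpha\in\R^{V\times N}$. They vanish outside the rows of $p$, and in the row $g=(p,x,\sigma)$ they are given by
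\[(u_p)_g=\frac{1}{2\sqrt N},\qquad(\tau_p)_g=\frac{\sigma_1\sigma_2}{2\sqrt N},\qquad (Y_\alpha)_{g,y}=\frac{\sigma_r\,\delta_{xy}}{2}.\]
The functions $1,\sigma_1,\sigma_2,\sigma_1\sigma_2$ on $\{\pm1\}^2$ are orthogonal. Hence all the $u_p$, all the $\tau_p$, and the columns of all the $Y_\alpha$ together form an orthonormal system. In particular $Y_\alpha^TY_\beta=\delta_{\alpha\beta}I$.

We use two ways of joining distinct blocks $p$ and $q$. The first is a blow-up of the usual bipartite graph of a Hadamard matrix~\cite{McKay}, and the second is a parity constraint in the spirit of Cai, F\"urer and Immerman~\cite{CFI}.
\begin{itemize}
\item A \emph{link} from the port $(p,r)$ to the port $(q,r')$ has a flat matrix $K$ as its \emph{label}. It makes $(p,x,\sigma)$ adjacent to $(q,y,\sigma')$ if and only if $\sigma_rK_{xy}\sigma'_{r'}>0$.
\item A \emph{coupling} of $p$ and $q$ makes $(p,x,\sigma)$ adjacent to $(q,y,\sigma')$ if and only if $\sigma_1\sigma_2=\sigma_1'\sigma_2'$.
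\end{itemize}
In both cases every vertex of either block has exactly $2N$ neighbors in the other.

\begin{lemma}\label{lem:local}
Let $A$ be the adjacency matrix of the graph and $S=2A-J$. If $p$ and $q$ are joined by a link from $\alpha$ to $\beta$ with label $K$, then
\begin{equation}\label{eq:link}
I_pSI_q=4\sqrt N\,Y_\alpha KY_\beta^T.
\end{equation}
If they are joined by a coupling, then for every $N\times N$ matrix $W$,
\begin{equation}\label{eq:coupling}
S\schur(u_pu_q^T)=\tau_p\tau_q^T,\qquad S\schur\big(Y_{(p,1)}WY_{(q,1)}^T\big)=Y_{(p,2)}WY_{(q,2)}^T.
\end{equation}
\end{lemma}
\begin{proof}
Consider the row $(p,x,\sigma)$ and the column $(q,y,\sigma')$. The entry of $Y_{(p,r)}WY_{(q,r')}^T$ there is $\sigma_rW_{xy}\sigma'_{r'}/4$. The entry of $S$ is $\sqrt N\sigma_rK_{xy}\sigma'_{r'}$ for a link and $\sigma_1\sigma_2\sigma_1'\sigma_2'$ for a coupling. All three identities follow.
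\end{proof}

\subsection{The construction}

Let $\Prog$ be an odd Hadamard program with lines $U_1,\ldots,U_m$. Each line $i$ receives two blocks $\In_i$ and $\Out_i$, and each product line receives a third block $\Mid_i$. We call these blocks \emph{terminals}. Links will use only the first port of a terminal, and we denote this port by the name of the block.

A \emph{call of line $j$ from the terminal $d$ to the terminal $e$} consists of two new blocks $p$ and $q$, a coupling between them, and four links with label $F$:
\[d\to(p,2),\qquad(p,1)\to\In_j,\qquad\Out_j\to(q,1),\qquad(q,2)\to e.\]
The graph $G(\Prog)$ is obtained as follows.
\begin{enumerate}
\item For each input line $i$, add a link $\In_i\to\Out_i$ with label $U_i$.
\item For each product line $U_i=U_jU_k$, add a call of line $j$ from $\In_i$ to $\Mid_i$ and a call of line $k$ from $\Mid_i$ to $\Out_i$. We say that these calls are \emph{made by} line $i$.
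\item Add the \emph{closing link} $\In_m\to\Out_m$ with label $F$.
\item Number the blocks $1,\ldots,L$. Let $\Delta$ be the largest number of links and couplings at one block, and put $D=2N(\Delta+1)$. Add pairwise non-adjacent \emph{markers} $z_1,\ldots,z_{LD+1}$, and join every vertex of the $\ell$-th block to $z_1,\ldots,z_{\ell D+1}$.
\end{enumerate}
Since line $m$ is a product line, any two blocks are joined by at most one link or coupling. Each block belongs to at most one coupling. We have $L\leq7m$, and $\Delta$ is at most three more than the largest number of times a line is used. The graph has $O(Nm\Delta)$ vertices and can be computed in polynomial time.

Let $\Prog'$ be the program obtained from $\Prog$ by replacing the matrix in every input line with $F$, and let $U_1',\ldots,U_m'$ be its lines. Since the program is odd and $F^2=I$, we have $U_m'=F$. For the rest of this section and the next, we put
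\[G=G(\Prog),\qquad H=G(\Prog'),\]
using the same numbering of the blocks. These graphs have the same vertex set $V$, and they differ only in the labels of the links from Step 1.

\begin{lemma}\label{lem:degrees}
For every block $p$ we have $I_p\in\PA_G$, and every partial equivalence $\phi:\PA_G\to\PA_H$ satisfies $\phi(I_p)=I_p$.
\end{lemma}
\begin{proof}
If the $\ell$-th block meets $\delta$ links and couplings, then its vertices have degree $\ell D+1+2N\delta$. This number is odd, and it determines $\ell$ because $2N\delta<D$. The degree of a marker is a multiple of $4N$, and so it is even. Hence $I_p$ is a polynomial in the degree matrix $I\schur A_G^2$. Degrees do not depend on labels, so $\phi(I\schur A_G^2)=I\schur A_H^2=I\schur A_G^2$, and $\phi$ fixes every polynomial in this matrix.
\end{proof}

\section{Characterizing the $\psd$-isomorphic pairs}\label{sec:char}

In this section we show that $G\cong_\psd H$ if and only if $U_m=F$.

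\subsection{A partial equivalence evaluates the program}

\begin{lemma}\label{lem:sound}
If $G\cong_\psd H$, then $U_m=F$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:MRV} there is a partial equivalence $\phi$. We say that a pair $(W,W')$ of $N\times N$ matrices is \emph{carried} from a port $\alpha$ to a port $\beta$ if
\[Y_\alpha WY_\beta^T\in\PA_G\quad\text{and}\quad\phi(Y_\alpha WY_\beta^T)=Y_\alpha W'Y_\beta^T.\]
Three rules apply.
\begin{itemize}
\item[(a)] If a link from $\alpha$ to $\beta$ has label $K$ in $G$ and $K'$ in $H$, then $(K,K')$ is carried from $\alpha$ to $\beta$. This follows from \eqref{eq:link} and Lemma~\ref{lem:degrees}.
\item[(b)] If $(W_1,W_1')$ is carried from $\alpha$ to $\beta$ and $(W_2,W_2')$ from $\beta$ to $\gamma$, then $(W_1W_2,W_1'W_2')$ is carried from $\alpha$ to $\gamma$. Indeed, $\phi$ is multiplicative and $Y_\beta^TY_\beta=I$.
\item[(c)] If $p$ and $q$ are coupled, then a pair carried from $(p,1)$ to $(q,1)$ is also carried from $(p,2)$ to $(q,2)$. This follows from \eqref{eq:coupling} and $\phi(S_G\schur X)=S_H\schur\phi(X)$.
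\end{itemize}

We show by induction that $(U_i,U_i')$ is carried from $\In_i$ to $\Out_i$. For an input line this is (a). Next consider a call, from $d$ to $e$ and with blocks $p,q$, of a line $j$ for which the claim holds. By (a) and (b), the pair $(FU_jF,FU_j'F)$ is carried from $(p,1)$ to $(q,1)$. By (c) it is carried from $(p,2)$ to $(q,2)$. Using the other two links of the call and $F^2=I$, we find that $(U_j,U_j')$ is carried from $d$ to $e$. The claim for a product line follows by applying (b) to its two calls.

In particular $(U_m,F)$ is carried from $\In_m$ to $\Out_m$. By the closing link, so is $(F,F)$. Therefore $\phi$ maps $Y_{\In_m}(U_m-F)Y_{\Out_m}^T$ to zero. Since $\phi$ is injective, $U_m=F$.
\end{proof}

\subsection{An explicit Choi matrix}

For the converse we describe two isomorphic algebras by matrix units and apply the construction of~\cite{MRV} to them. We do not assume that $U_m=F$, since the general case is needed in Section~\ref{sec:gap}.

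\begin{lemma}\label{lem:complete}
Let $\varepsilon=\|U_m-F\|$. There is a real matrix $M$ satisfying \eqref{gsums}, \eqref{hsums} and \eqref{psd} such that
\[|M_{gh,g'h'}|\leq\varepsilon\quad\text{whenever }\rel(g,g')\neq\rel(h,h'),\]
and such that $M_{gh,gh'}=0$ whenever $h\neq h'$.
\end{lemma}
\begin{proof}
\emph{Classes of ports.} For each line $i$, let the class $\mathcal{C}_i$ consist of the first ports of the terminals of line $i$, the ports $(p,1),(q,1)$ of all calls of line $i$, and the ports $(p,2),(q,2)$ of the calls made by line $i$. The second port of each terminal forms a class by itself. This partitions the ports, and we write $\alpha\approx\beta$ for ports in the same class.

No line calls itself, so the two ports of a block lie in different classes. The two ends of a link lie in the same class, and at least one of them belongs to a terminal. It follows that between two linked blocks, the ends of the link are the only pair of equivalent ports. Between coupled blocks $p$ and $q$, the equivalent pairs are exactly $(p,1)\approx(q,1)$ and $(p,2)\approx(q,2)$.

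We assign an orthogonal matrix $O_\alpha$ to each port. The second ports of terminals receive $I$. We put $O_{\In_i}=I$ and $O_{\Out_i}=U_i$, and $O_{\Mid_i}=U_j$ for a product line $U_i=U_jU_k$. For a call of line $j$ from $d$ to $e$ we then have $O_d^TO_e=U_j$, and we put
\[O_{(p,1)}=F,\qquad O_{(q,1)}=U_jF,\qquad O_{(p,2)}=O_dF,\qquad O_{(q,2)}=O_eF.\]
These choices have the following properties.
\begin{itemize}
\item[(P1)] For every link $\alpha\to\beta$ other than the closing link, $O_\alpha^TO_\beta$ is its label. For the closing link, $O_\alpha^TO_\beta=U_m$.
\item[(P2)] For coupled blocks, $O_{(p,1)}^TO_{(q,1)}=O_{(p,2)}^TO_{(q,2)}$, as both sides equal $FU_jF$.
\end{itemize}

\emph{The algebras.} A \emph{cell} is a block or a single marker. For a marker $z$ let $u_z=e_z$. Let $\B$ be the set of the following real matrices:
\begin{align*}
&u_pu_q^T&&\text{for all cells }p,q,\\
&\tau_p\tau_q^T&&\text{for blocks $p,q$ that are equal or coupled},\\
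&E_{\alpha\beta}=Y_\alpha O_\alpha^TO_\beta Y_\beta^T&&\text{for ports }\alpha\approx\beta,\\
&Z_p=I_p-u_pu_p^T-\tau_p\tau_p^T-Y_{(p,1)}Y_{(p,1)}^T-Y_{(p,2)}Y_{(p,2)}^T&&\text{for all blocks }p.
\end{align*}
Each of the first three families is indexed by an equivalence relation and multiplies like a system of matrix units. For instance, $E_{\alpha\beta}E_{\gamma\eta}=\delta_{\beta\gamma}E_{\alpha\eta}$, $E_{\alpha\beta}^T=E_{\beta\alpha}$ and $\tr E_{\alpha\beta}=N\delta_{\alpha\beta}$. The $Z_p$ are mutually orthogonal projections of rank $2N-2$. Products of matrices from different families vanish. Hence $\B$ is an orthogonal basis of a self-adjoint algebra $\A$. This algebra contains $I$, and it contains $J=\sum_{p,q}\sqrt{|p||q|}\,u_pu_q^T$.

The same construction for $\Prog'$ gives an algebra $\A'$, and we write $X'$ for the basis element corresponding to $X\in\B$. Only the matrices $E_{\alpha\beta}$ with $\alpha\neq\beta$ can change. The rules for products, transposes and traces are the same in both bases. So $X\mapsto X'$ extends to a trace-preserving isomorphism $\phi:\A\to\A'$ that commutes with conjugate transposition and fixes $J$.

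Let $\Pi$ be the orthogonal projection onto $\A$. By Lemma~\ref{lem:cp}, the map $\Phi=\phi\circ\Pi$ is completely positive. Its Choi matrix
\begin{equation}\label{eq:choi}
M_{gh,g'h'}=\sum_{X\in\B}\frac{X_{gg'}\,X'_{hh'}}{\la X,X\ra}
\end{equation}
is therefore real and positive semidefinite. We have $\Phi(J)=J$, which is \eqref{hsums}. Since $\la X,X\ra=\la X',X'\ra$, formula \eqref{eq:choi} is symmetric in the two algebras, and \eqref{gsums} follows in the same way.

\emph{The zero constraints.} For each $X\in\B$ there are cells $p,q$ such that both $X$ and $X'$ are supported on $p\times q$. So the entry \eqref{eq:choi} vanishes unless $g,h$ lie in one cell $p$ and $g',h'$ lie in one cell $q$. Assume that they do, and that $\rel(g,g')\neq\rel(h,h')$. If $p\neq q$ are neither linked nor coupled, then they are completely joined in both graphs or not joined in either, and the relations cannot differ. Three cases remain. In the last two, the symmetry of $M$ lets us choose the order of $p$ and $q$, and our assumption says that $(S_G)_{gg'}(S_H)_{hh'}=-1$.

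Suppose first that $p=q$. Then $p$ is a block, and as it is an independent set, exactly one of $g=g'$ and $h=h'$ holds. The elements of $\B$ supported on $p\times p$ are five projections with sum $I_p$. Each satisfies $X'=X$ and has constant diagonal on $p$, equal to $\tr(X)/(4N)=\la X,X\ra/(4N)$. If $g=g'$, then \eqref{eq:choi} equals $(I_p)_{hh'}/(4N)=0$, and the case $h=h'$ is symmetric. This also proves the last assertion of the lemma.

Suppose next that $p$ and $q$ are coupled. Let $X_1=u_pu_q^T$ and $X_2=E_{(p,1)(q,1)}$. By \eqref{eq:coupling} and (P2), the elements of $\B$ supported on $p\times q$ are $X_1$, $X_2$, $S_G\schur X_1$ and $S_G\schur X_2$, and $(S_G\schur X_r)'=S_H\schur X_r'$. Hence
\[M_{gh,g'h'}=\big(1+(S_G)_{gg'}(S_H)_{hh'}\big)\sum_{r=1,2}\frac{(X_r)_{gg'}(X_r')_{hh'}}{\la X_r,X_r\ra}=0.\]

Finally, suppose that $p$ and $q$ are joined by a link $\alpha\to\beta$. The elements of $\B$ supported on $p\times q$ are $u_pu_q^T$ and $E_{\alpha\beta}$. By \eqref{eq:link}, (P1) and $U_m'=F$, we have
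\[(E_{\alpha\beta})_{gg'}=\frac{(S_G)_{gg'}}{4\sqrt N}+\rho,\qquad(E'_{\alpha\beta})_{hh'}=\frac{(S_H)_{hh'}}{4\sqrt N}.\]
Here $\rho=0$ except for the closing link, where $\rho$ is an entry of $Y_\alpha(U_m-F)Y_\beta^T$ and so $|\rho|\leq\varepsilon/4$. Since $\la E_{\alpha\beta},E_{\alpha\beta}\ra=N$, we obtain
\[M_{gh,g'h'}=\frac{1+(S_G)_{gg'}(S_H)_{hh'}}{16N^2}+\frac{\rho\,(S_H)_{hh'}}{4N^{3/2}}.\]
The first term is zero, and the second has absolute value at most $\varepsilon$.
\end{proof}

\begin{remark}
The proof shows why a line may be used repeatedly. A coupling copies a matrix from the class $\mathcal{C}_j$ to the class $\mathcal{C}_i$, and yet $Y_\alpha^TXY_\beta=0$ for all $X\in\A$, $\alpha\in\mathcal{C}_i$ and $\beta\in\mathcal{C}_j$. Two calls of the same line therefore impose no condition on its value.
\end{remark}

\subsection{The characterization}

\begin{theorem}\label{thm:char}
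An odd Hadamard program $\Prog$ has value $F$ if and only if $G(\Prog)\cong_\psd G(\Prog')$. Consequently, $\psd$-isomorphism is PIT-hard.
\end{theorem}
\begin{proof}
One direction is Lemma~\ref{lem:sound}, and the other is Lemma~\ref{lem:complete} with $\varepsilon=0$. Hardness follows from Theorem~\ref{thm:circuit}.
\end{proof}

\section{Connection with the Lasserre and NPA hierarchies}\label{sec:hier}

We use the Lasserre hierarchy for graph isomorphism as defined in~\cite{RS}, without nonnegativity constraints, and the NPA hierarchy for quantum isomorphism as defined in~\cite{KRSZ}. In both, a solution at the first level is an $\psd$-isomorphism matrix with one extra row and column, which are supplied by the vector $\xi$ of Lemma~\ref{lem:border}. So both first levels are feasible exactly when $G\cong_\psd H$. We need the following known results.

\begin{theorem}[\cite{RS,KRSZ}]\label{thm:classes}
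For each level of either hierarchy there is a minor-closed class of bounded treewidth such that the level is feasible for $G$ and $H$ if and only if they are homomorphism indistinguishable over that class. For the first level one can take the outerplanar graphs.
\end{theorem}

\begin{theorem}[\cite{CS}, using \cite{MW}]\label{thm:upper}
For every minor-closed class of bounded treewidth, homomorphism indistinguishability over that class reduces to PIT.
\end{theorem}

We can now prove Results~\ref{res:main} and~\ref{res:equiv}.

\begin{theorem}\label{thm:summary}
Deciding $\psd$-isomorphism, or equivalently homomorphism indistinguishability over outerplanar graphs, is PIT-complete. Moreover, the following are equivalent:
\begin{enumerate}
\item[$(1)$] PIT is in $\mathsf{P}$.
\item[$(2)$] For every minor-closed class of bounded treewidth, homomorphism indistinguishability is in $\mathsf{P}$.
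\item[$(3)$] For every $t$, exact feasibility of level $t$ of the Lasserre hierarchy is in $\mathsf{P}$.
\item[$(4)$] For every $t$, exact feasibility of level $t$ of the NPA hierarchy is in $\mathsf{P}$.
\item[$(5)$] $\psd$-isomorphism is in $\mathsf{P}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Hardness is Theorem~\ref{thm:char}, and the reduction to PIT is given by Theorems~\ref{thm:classes} and~\ref{thm:upper}. Theorem~\ref{thm:upper} shows that $(1)$ implies $(2)$, and Theorem~\ref{thm:classes} shows that $(2)$ implies $(3)$ and $(4)$. Each of these gives $(5)$ on taking $t=1$. Finally, $(5)$ implies $(1)$ by Theorem~\ref{thm:char}.
\end{proof}

\section{Separation between exact and approximate feasibility}\label{sec:gap}

To prove Result~\ref{res:gap} we apply the construction to a short program whose value is extremely close to $F$ but different from it.

\begin{theorem}\label{thm:gap}
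There is a constant $C$ such that for every $k\geq1$ there are graphs $G\not\cong_\psd H$ on at most $Ck$ vertices and a real matrix $M$ with the following properties. It satisfies \eqref{gsums}, \eqref{hsums} and \eqref{psd}, each entry named in \eqref{zeros} has absolute value at most $2^{-2^k}$, and $M_{gh,gh'}=0$ whenever $h\neq h'$.
\end{theorem}
\begin{proof}
Apply the proof of Theorem~\ref{thm:circuit} to the circuit $a_1=a_0a_0$, $a_2=a_1a_1$. The order is $N=256$, and the scale is $1/4$ after the first gate and $1/64$ after the second. By \eqref{eq:small} we obtain a fixed elementary program whose value $T_0$ satisfies $0<\|T_0-I\|\leq1/16$.

Given $T_i$ with $0<\|T_i-I\|\leq1/16$, Lemma~\ref{lem:commutator} provides a signed permutation matrix $P_i$ such that the commutator $T_{i+1}$ of $T_i$ and $P_iT_iP_i^T$ satisfies
\[0<2\|T_{i+1}-I\|\leq\big(2\|T_i-I\|\big)^2.\]
By induction, $0<\|T_k-I\|\leq2^{-2^k}$. The matrix $T_k$ is the value of an elementary program of order $256$ with $O(k)$ lines, each used a bounded number of times. Lemma~\ref{lem:convert} turns it into an odd Hadamard program $\Prog$ with the same properties and with value $T_kF$. The graphs $G(\Prog)$ and $G(\Prog')$ then have $O(k)$ vertices. They are not $\psd$-isomorphic by Lemma~\ref{lem:sound}, and Lemma~\ref{lem:complete} gives $M$.
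\end{proof}

A \emph{degree-two sum-of-squares refutation} for $G$ and $H$ is an identity of real polynomials
\begin{equation}\label{eq:sos}
\begin{split}
-1={}&\sum_i f_i^2+\sum_g\ell_g\Big(\sum_hx_{gh}-1\Big)+\sum_h\ell'_h\Big(\sum_gx_{gh}-1\Big)\\
&+\sum_{g,h}b_{gh}(x_{gh}^2-x_{gh})+\sum_{\rel(g,g')\neq\rel(h,h')}c_{gh,g'h'}\,x_{gh}x_{g'h'},
\end{split}
\end{equation}
where $f_i$, $\ell_g$ and $\ell'_h$ have degree at most one and $b_{gh}$, $c_{gh,g'h'}$ are real numbers. Such identities are the dual certificates of infeasibility for the first level of the Lasserre hierarchy.

\begin{corollary}
For the graphs of Theorem~\ref{thm:gap}, every refutation \eqref{eq:sos} has $\sum|c_{gh,g'h'}|\geq2^{2^k}$. In particular, some coefficient has magnitude at least $2^{2^k}/(Ck)^4$.
\end{corollary}
\begin{proof}
Let $\xi_{gh}$ be Gram vectors of $M$, and let $\xi$ be as in Lemma~\ref{lem:border}. Define a linear functional $\Lambda$ on polynomials of degree at most two by
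\[\Lambda(1)=1,\qquad\Lambda(x_{gh})=\la\xi,\xi_{gh}\ra,\qquad\Lambda(x_{gh}x_{g'h'})=M_{gh,g'h'}.\]
For $f$ of degree at most one, let $\hat f$ be the vector obtained by substituting $\xi$ for $1$ and $\xi_{gh}$ for $x_{gh}$. Then $\Lambda(f_1f_2)=\la\hat f_1,\hat f_2\ra$ for any two such polynomials. So $\Lambda$ is nonnegative on the first sum in \eqref{eq:sos}, and by Lemma~\ref{lem:border} it vanishes on the next three. Applying $\Lambda$ to \eqref{eq:sos} gives $-1\geq-2^{-2^k}\sum|c_{gh,g'h'}|$.
\end{proof}

\appendix

\section{Tools from algebra}

The first lemma is the step by which~\cite{MRV} passes from algebras to Choi matrices.

\begin{lemma}\label{lem:cp}
Let $\A\subseteq\C^{n\times n}$ be a self-adjoint algebra containing $I$, and let $\Pi$ be the orthogonal projection onto $\A$. If $\phi:\A\to\C^{n\times n}$ is an algebra homomorphism with $\phi(X^\dagger)=\phi(X)^\dagger$, then $\phi\circ\Pi$ is completely positive.
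\end{lemma}
\begin{proof}
The projection $\Pi$ is the trace-preserving conditional expectation onto $\A$, which is completely positive~\cite[Section 1.5]{BO}. So is every homomorphism that preserves adjoints, and so is a composition of completely positive maps.
\end{proof}

The norm estimate in the second lemma is classical and is familiar from the Solovay--Kitaev algorithm~\cite{DN}.

\begin{lemma}\label{lem:commutator}
Let $T$ be a real orthogonal matrix of order $N\geq3$ with $0<\|T-I\|<2$. Then there is a signed permutation matrix $P$ such that $W=PTP^T$ satisfies
\[0<\|TWT^{-1}W^{-1}-I\|\leq2\|T-I\|^2.\]
\end{lemma}
\begin{proof}
The upper bound holds for every $P$, because
\[\|TWT^{-1}W^{-1}-I\|=\|TW-WT\|=\|(T-I)(W-I)-(W-I)(T-I)\|.\]
Suppose that $T$ commutes with $PTP^T$ for every $P$. Then the skew-symmetric matrix $X=T-T^{-1}$ commutes with every $PXP^T$. Since $T\neq I$ and $-1$ is not an eigenvalue of $T$, we have $X\neq0$, say $X_{ab}\neq0$. The average of $P_{aa}P_{bb}\,PXP^T$ over all diagonal sign matrices $P$ is $X_{ab}(e_ae_b^T-e_be_a^T)$. Permuting coordinates, we see that the matrices $PXP^T$ span all skew-symmetric matrices. So $X$ commutes with $K=e_be_c^T-e_ce_b^T$ for any $c\notin\{a,b\}$. But $(XK-KX)_{ac}=X_{ab}\neq0$, a contradiction.
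\end{proof}

\end{document}
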